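\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\hM}{\widehat M}
\newcommand{\hg}{\widehat g}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newcommand{\I}{\mathcal I}

\title[Evolution of energy and center of mass]{Time evolution of energy and center of mass\\ under the null energy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

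\begin{document}

\begin{abstract}
An isolated relativistic system conserves its energy $E$ and its linear momentum $P$, and its center of mass moves with velocity $P/E$. The known proofs require the spacetime metric and its derivatives to decay at all intermediate times. We prove these laws with no such decay and with no field equations. Two Cauchy hypersurfaces are assumed to be asymptotically flat, the spacetime between them satisfies the null energy condition, and the only further information on this region is which points of the first hypersurface can signal to which points of the second.

If light crosses from one to the other within coordinate distance $o(\sqrt r)$, then the ADM energies agree. This holds for the optimal decay rate of the data, and it fails with $O(\sqrt r)$. If light crosses within distance $T+o(1)$, and the data have $1/r$ decay and are maximal or satisfy the Regge--Teitelboim conditions, then the linear momenta agree and the ADM center of mass is translated by $TP/E$. So is the CMC center whenever it coincides with the ADM center. Angular momentum need not be conserved in this generality.
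\end{abstract}

\maketitle

\section{Introduction and general considerations}

An isolated Newtonian system keeps its mass $m$ and its linear momentum $P$, and its center of mass travels along a straight line,
\[
 z(T)=z(0)+T\,\frac Pm .
\]
In general relativity, the energy $E$ and the linear momentum $P$ of Arnowitt-Deser-Misner (ADM) \cite{ADM} are limits of surface integrals on a single asymptotically flat time-slice. The same is true of the ADM center of mass of Regge-Teitelboim \cite{RT} and Beig-\'O~Murchadha \cite{BO}. Huisken-Yau \cite{HY} defined a geometric center by means of spheres of constant mean curvature (CMC), and the two centers agree under suitable asymptotic conditions \cite{Hua,Ner,EK}. All these quantities make sense as soon as one slice is asymptotically flat. The laws of motion compare two slices, and so the question arises what has to be known about the spacetime between them.

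Nerz \cite{Ner} proved $\partial_tz=P/m$ for the CMC and the ADM center along temporal foliations all of whose slices are asymptotically Schwarzschildean. Cederbaum-Sakovich \cite{CS} and Chen-Wang-Yau \cite{CWY} proved the corresponding law for their centers. The conservation and covariance of the Hamiltonian charges were studied in \cite{RT,BO,Chr86}, and Chru\'sciel \cite{Chr88} showed that the mass is an invariant of a spacetime end under hypotheses on the four-dimensional metric near spatial infinity. See \cite{CM} for a recent survey.

These results assume that the metric and its derivatives decay throughout the region swept out by the slices. For the vacuum equations and sufficiently regular data, such decay follows from the Cauchy problem \cite{CO,KN,She}. For general matter it is a hypothesis, and it already contains much of the conclusion, because it forbids energy to flow to or from infinity.

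In this paper we remove this hypothesis. We consider two Cauchy hypersurfaces $M$ and $M'$ with asymptotically flat ends, the second one later than the first. Between them we assume the \emph{null energy condition} (NEC), $\widehat{\operatorname{Ric}}(L,L)\ge0$ for null vectors $L$, and only near infinity. The curvature may be arbitrarily large there, energy densities may be negative, and no chart of this region is given. To say how the two slices are placed relative to each other, we use only the causal relation between their points $x\in M$ and $y\in M'$. There are three results.

\begin{description}
\item[energy] Let the ends be asymptotically flat of any order $\tau>\frac12$. If causally related points satisfy $|x-y|=o(\sqrt{|x|})$, then
\[ E'=E \qquad\text{(Theorem \ref{thm:energy}).}\]
\item[linear momentum and center of mass] Let $\tau=1$, and suppose that $x$ can signal to $y$ precisely when $|x-y|\le T+o(1)$. This is the causal meaning of a time translation by $T$. Suppose that the slices are maximal, or that they satisfy the Regge-Teitelboim conditions. One inequality for their mean curvatures, Definition \ref{def:unforced}, is in fact enough. Then
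\[ P'=P\qquad\text{and}\qquad z'=z+T\,\frac PE \qquad\text{(Theorem \ref{thm:center}).}\]
The law also holds, in a form at finite radius, when the centers diverge as in \cite{CN}.
\item[sharpness] The first result is false with $O(\sqrt{|x|})$. In the second one, neither the NEC nor the condition on the mean curvatures can be omitted, and the angular momentum can change (Section \ref{sec:examples}).
\end{description}

No divergence identity can be integrated over a region about which so little is known. Our proof uses light rays instead. The NEC bounds the area of every first-arrival wave front from above. Sent forward and backward in time, plane fronts give two inequalities whose sum involves only the data on $M$ and $M'$, and this forces equality in both. Slightly saddle-shaped fronts then show that the light cones are round to the required order. What remains is a weak form of the equation $\partial_tg=2K$, integrated across the whole region, and it implies the laws. The nonlinear errors are controlled by an estimate of independent interest: the NEC and Liouville's theorem together imply that most light rays suffer almost no redshift (Lemma \ref{lem:redshift}).

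The area inequality for nonsmooth fronts is the one behind the area theorem \cite{HE,CDGH} and behind the transport formulations of the NEC \cite{McC,CMM}. The symplectic structure on the space of light rays is classical, see \cite{Low}. The idea that mass can be detected by the causal structure and the focusing of light goes back to Penrose-Sorkin-Woolgar \cite{PSW} and Chru\'sciel-Galloway \cite{CG}, who used it to prove positivity.

\begin{remark}[Scope]
The hypotheses exclude slices that are boosted relative to each other. The law for the center of mass is proved for $\tau=1$ only. We do not decide whether the dominant energy condition makes the condition on the mean curvatures superfluous.
\end{remark}

\section*{Structure of the paper}
Section \ref{sec:notation} contains the definitions. In Section \ref{sec:fronts} we linearize the area inequality for wave fronts. The main results are stated and proved in Section \ref{sec:evolution}, and Section \ref{sec:examples} contains the examples.

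\section{Assumptions and notation}\label{sec:notation}

Throughout, $(\hM,\hg)$ is a smooth, globally hyperbolic, four-dimensional spacetime with volume measure $\widehat v$. A smooth spacelike Cauchy hypersurface $M$ has future unit normal $n$, induced metric $g$, and second fundamental form $K=\hg(\widehat\nabla n,\cdot)$. We put
\[
 \Pi=(\tr K)\,g-K,\qquad 2\mu=\operatorname{Scal}_g-|K|^2+(\tr K)^2,\qquad J=\dv\Pi .
\]
Quantities on a second hypersurface $M'$ carry a prime. In a chart, $r=|x|$, and norms, dots and balls $B_\rho(x)$ are Euclidean unless a metric is indicated. We use the causality theory of \cite[Chapters 10 and 14]{ON}.

\begin{definition}[Asymptotically flat ends]
An end of $M$ with a chart onto $\{|x|>r_0\}\subset\R^3$ is \emph{asymptotically flat of order} $\tau\in(\frac12,1]$ if $\mu$ and $J$ are integrable on it and $h=g-\delta$ satisfies
\[
 |h|+r|\partial h|+r^2|\partial^2h|+r|K|+r^2|\partial K|=O(r^{-\tau}).
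\]
\end{definition}

\begin{definition}[ADM quantities]
With the Euclidean normal $\nu$ and the Euclidean area element, let
\begin{align*}
 E(R)&=\frac1{16\pi}\int_{|x|=R}(\partial_jh_{ij}-\partial_ih_{jj})\,\nu^i,\qquad\quad
 P_l(R)=\frac1{8\pi}\int_{|x|=R}\Pi_{li}\,\nu^i,\\
 C_l(R)&=\frac1{16\pi}\int_{|x|=R}\big[x^l(\partial_jh_{ij}-\partial_ih_{jj})\,\nu^i-h_{li}\,\nu^i+h_{jj}\,\nu^l\big].
\end{align*}
The limits $E$ and $P$ of the first two as $R\to\infty$ exist \cite{Bar,Chr86}. If $E\ne0$ and $C(R)$ converges, then $z_{\rm ADM}=\lim C(R)/E$ is the \emph{ADM center of mass}. Given $\varphi\in C^\infty_c((0,\infty))$ with $\int\varphi=1$, we write $\overline C(R)=\int\varphi(\rho)\,C(\rho R)\,d\rho$, and likewise $\overline E$ and $\overline P$.
\end{definition}

\begin{definition}[Slabs]
Let $M$ and $M'$ be smooth spacelike Cauchy hypersurfaces, each with a distinguished asymptotically flat end of order $\tau$. We identify the points $x$ of the first end and the points $y$ of the second one with their coordinates. The compact sets
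\[
 S(q)=J^-(q)\cap M,\qquad S'(q)=J^+(q)\cap M'
\]
are the \emph{shadows} of a point $q\in J^+(M)\cap J^-(M')$. We call this region a \emph{slab of order $\tau$} if, for large $|x|$ and $|y|$, we have $x\in I^-(M')$ and $y\in I^+(M)$, and the shadows $S'(x)$ and $S(y)$ lie in the distinguished ends. The \emph{crossing radius} is
\[
 \varrho(r)=\sup\big\{|x-y| : y\in J^+(x),\text{ and }|x|=r\text{ or }|y|=r\big\}.
\]
The slab satisfies the \emph{NEC near infinity} if the NEC holds in it outside a compact set.
\end{definition}

\begin{definition}[Duration]\label{def:duration}
A slab has \emph{duration} $T>0$ if, for every $\epsilon>0$ and all sufficiently large $|x|$ and $|y|$,
\[
 B_{T-\epsilon}(y)\subset S(y)\subset B_{T+\epsilon}(y),\qquad
 B_{T-\epsilon}(x)\subset S'(x)\subset B_{T+\epsilon}(x).
\]
\end{definition}

\begin{definition}[Unforced slabs]\label{def:unforced}
A slab of order $1$ is \emph{unforced} if
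\[
 \limsup_{R\to\infty}\ \frac1R\int_{R<|x|<2R}(\tr K-\tr K')\,dx\le0 .
\]
\end{definition}

\begin{remark}[On the hypotheses]
Suppose that the two ends are $\{t=0\}$ and $\{t=T\}$ in a chart on $[0,T]\times\{|x|>r_0\}$, and that some positive multiple of $\hg$ converges uniformly to the Minkowski metric as $|x|\to\infty$. A comparison of light cones shows that the slab has duration $T$. No rate and no derivative are involved.

A slab of order $1$ is unforced if both ends are maximal. It is also unforced if the even parts of $\tr K$ and $\tr K'$ are $o(r^{-2})$, which is part of the Regge-Teitelboim conditions. The name is explained by Example \ref{ex:force}.
\end{remark}

\subsection*{Two cases}
The two main theorems are proved together. We fix a slab satisfying the NEC near infinity, and work at a scale $R\to\infty$ in one of the following cases.
\begin{description}
\item[Case I] $\varrho(r)=o(\sqrt r)$. We put
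\[
 T=0,\qquad \varpi=R^{-1},\qquad \ell=R^{1-\tau}+\sqrt R\,\sup_{r\ge\sqrt R}\frac{\varrho(r)}{\sqrt r}=o(\sqrt R),
\]
and $O(\ve)$ stands for $O(\ell)$.
\item[Case II] The slab has order $1$ and duration $T>0$. We put $\varpi=R^{-2}$ and $\ell=1$, and $O(\ve)$ stands for $o(1)$.
\end{description}
Let $\beta=\ell/R$. In both cases
\begin{equation}\label{eq:orders}
 \beta^2=O(\varpi),\qquad \beta^3=o(\varpi),\qquad O(\ve)\,\beta/R=o(\varpi).
\end{equation}
On every fixed annulus $R/C\le|x|\le CR$ we have
\[
 |h|+R|\partial h|+R^2|\partial^2h|+R|K|+R^2|\partial K|=O(\beta),
\]
and the same holds on $M'$. Every shadow that meets such an annulus has diameter $O(\ell)$, because $S(q)\subset S(y)$ for $y\in S'(q)$.

\emph{Time reversal} interchanges $M$ and $M'$ and replaces $(K,K')$ by $(-K',-K)$. It preserves both cases.

A \emph{test function} is a function $G(x,p)=G_*(x/R,p)$ with a fixed $G_*\in C_c^\infty((\R^3\setminus\{0\})^2)$. Constants and rates of convergence may depend on $G_*$. Every test function is a difference of two nonnegative ones. We write
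\[
 \av f=R^{-3}\iint f\,dx\,dp .
\]
For a covector $p\ne0$ let $\omega=p/|p|$, and put
\[
 \sigma_0^{ij}=\delta^{ij}-\omega^i\omega^j,\qquad
 \sigma^{ij}=g^{ij}-\frac{g^{ik}g^{jl}p_kp_l}{|p|_g^2},\qquad
 \tr^\perp Z=\sigma_0^{ij}Z_{ij}.
\]
Finally, with the Christoffel symbols $\Gamma$ of $g$, let
\begin{align*}
 W(x,p)&=|p|_g\sqrt{\det g}=|p|\big(1+\tfrac12\tr^\perp h+O(|h|^2)\big),\\
 \theta_0(x,p)&=\sigma^{ij}\big(|p|_gK_{ij}-\Gamma^k_{ij}p_k\big),
\end{align*}
and let $k=g'-g$, regarded as a tensor field on $\R^3$ near infinity.

\section{Wave fronts are almost Minkowskian}\label{sec:fronts}

The deviation of the shadows from round balls is measured by
\[
 b(y,p)=\min_{x\in S(y)}p\cdot(x-y)+T|p|,\qquad
 b'(x,p)=\min_{y\in S'(x)}p\cdot(y-x)+T|p| .
\]
These functions are homogeneous of degree one in $p$, and they are $O(\ve)$ for bounded $p$. We regard both as functions on $\R^3\times\R^3$ near infinity, and take their derivatives in the sense of distributions. For a test function $G$ define
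\begin{equation}\label{eq:I}
 \I(G)=\av{G\,\big(W'(x+T\omega,p)-W(x,p)-T\theta_0\big)}-\av{|p|\,G\,\sigma_0^{ij}\partial_{x^i}\partial_{p_j}b}.
\end{equation}
Let $\I'$ be the corresponding functional of the time-reversed slab. The aim of this section is the following result.

\begin{proposition}[Linearized area inequality]\label{prop:main}
In both cases the following hold.
\begin{enumerate}
\item[(i)] $\I(G)\le o(\varpi)$ for every test function $G\ge0$.
\item[(ii)] $\av{G(x,p)\,\big(b(x,p)-b'(x,-p)\big)}=o(R\varpi)$ for every test function $G$.
\item[(iii)] Suppose that $\I(G)=o(\varpi)$ for every test function. Then, for every $\phi\in C_c^\infty(\R^3\setminus\{0\})$ and every spherical harmonic $\mathcal Y$ of degree three,
\[
 R^{-3}\int\phi(x/R)\int_{\mathbb S^2}\mathcal Y(\omega)\,b(x,\omega)\,d\omega\,dx=o(R\varpi).
\]
\end{enumerate}
In Case II we have in addition $|k|+r|\partial k|=o(1/r)$.
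\end{proposition}

The \emph{ray} of $(x,p)\in T^*M\setminus0$ is the null geodesic $\gamma$ with $\gamma(0)=x$ and $\dot\gamma(0)=|p|_g\,n+p^\sharp$. For large $|x|$ it meets $M'$ at a parameter $s_*>0$, in a point $y$ and with the covector $p'=\hg(\dot\gamma,\cdot)|_{T_yM'}$. The NEC holds along $\gamma|_{[0,s_*]}$, because the past of a compact set meets $M$ in a compact set. When $W$ and $W'$ appear without arguments, they stand for $W(x,p)$ and $W'(y,p')$.

\begin{lemma}[First-arrival fronts]\label{lem:fronts}
Let $O$ be a bounded open set far out in the end of $M$. Let $u$ be a function that is smooth and has no critical points near the shadows that meet $O$. For points $q$ of the slab let
\[
 U(q)=\min_{S(q)}u ,
\]
and for $x\in O$ let $p=du(x)$ and $\theta=\sigma^{ij}(\nabla_i\nabla_ju+|p|_gK_{ij})$. Consider the points that have a minimizer in $O$. The following hold.
\begin{enumerate}
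\item[(a)] For almost every such $q$, and for almost every such $y\in M'$, the minimizer $x$ is unique, and the point lies on the ray of $(x,p)$.
\item[(b)] $U|_{M'}$ is locally Lipschitz, and $dU(y)=p'$ almost everywhere.
\item[(c)] There are Borel functions $A,V\ge0$ on $O$ with
\begin{equation}\label{eq:area}
 A\le1+\theta V
\end{equation}
such that, for every Borel function $f\ge0$ on $O$,
\[
 \int_{M'}f(x)\,W'\,dy=\int_OfAW\,dx,\qquad \int f(x)\,d\widehat v(q)=\int_OfVW\,dx .
\]
On the left-hand sides, $x$ denotes the minimizer for $y$ and for $q$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be a minimizer for $q\notin M$. Then $q$ is not in the timelike future of any $\tilde x\in M$ with $u(\tilde x)\le u(x)$, since $\tilde x$ would be an interior minimum of $u$ on $S(q)$. By \cite[Theorem 10.51]{ON}, a causal curve from $x$ to $q$ is therefore a null geodesic that is normal to the level set of $u$ and has no focal point before $q$. The normal geodesic moving towards smaller values of $u$ enters $I^+(\{u<u(x)\})$ at once. Hence $q$ lies on the ray $\gamma_x$ of $(x,du(x))$.

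Shadows grow along $\gamma_x$. Hence $x$ is a minimizer for $\gamma_x(s)$ exactly for $s$ in an interval $[0,c(x)]\subset[0,s_*]$. The set of these pairs $(x,s)$ is closed, because $I^-(q)\cap M$ is dense in $S(q)$ for $q\notin M$. If $s<c(x)$, then $x$ is the only minimizer. Otherwise a second ray would meet $\gamma_x$ at an angle, and rounding the corner would put $\gamma_x(c(x))$ in the timelike future of the level set. The points $\gamma_x(c(x))$ form a null set. This proves (a) for points $q$.

Now let $x$ be a minimizer for $y\in M'$. Send null geodesics into the past from the points near $y$, with initial directions that smoothly extend that of $\gamma_x$, and evaluate $u$ where they meet $M$. This gives a smooth upper barrier for $U$ at $y$. Its differential at $y$ is $p'$, since $\hg(\mathcal J,\dot\gamma)$ is constant for the Jacobi field $\mathcal J$ of any variation through null geodesics. The barriers can be chosen with locally uniform bounds, so $U|_{M'}$ is locally Lipschitz. At a point of differentiability, $dU(y)=p'$ determines the ray and hence the minimizer. This proves (b) and the rest of (a).

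Let $\alpha(s)$ be the factor by which the rays multiply the area element of a level set of $u$. It is positive for $s<c(x)$, and its logarithmic derivative at $s=0$ is $\theta$. By the Raychaudhuri equation and the NEC, this logarithmic derivative does not increase. Thus $\dot\alpha\le\theta\alpha$ on $[0,c(x)]$. Put
\[
 V=\int_0^{c(x)}\alpha\,ds,\qquad A=\begin{cases}\alpha(s_*)&\text{if }c(x)=s_*,\\0&\text{otherwise.}\end{cases}
\]
Then $A\le\alpha(c(x))\le1+\theta V$. The Jacobi field generated by $v\in T_xM$ satisfies $\hg(\mathcal J,\dot\gamma)=du(v)$. Hence the smooth maps $(x,s)\mapsto\gamma_x(s)$ and $x\mapsto y$ have the Jacobians $\alpha(s)W$ and $\alpha(s_*)W/W'$, with respect to $\widehat v$ and the coordinate measures. The area formula gives (c).
\end{proof}

Fix a timelike vector field, and let $X(q)\in S(q)$ be the point where its integral curve through $q$ meets $M$. Let $\mathsf m$ be the push-forward under $X$ of the volume measure of the slab.

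\begin{lemma}[Volume of the slab]\label{lem:volume}
On every fixed annulus, $\mathsf m(\{R/C\le|x|\le CR\})=O(\ell R^3)$.
\end{lemma}

\begin{proof}
Cover the annulus by $O(R^3/\ell^3)$ balls of radius $\ell$. The shadows that meet one of them lie in a concentric ball $O$ of radius $O(\ell)$. Apply Lemma \ref{lem:fronts} to $u=-|x-x_0|$, where the distance from $x_0$ to $O$ is a large fixed multiple of $\ell$. Since $\beta/R=o(1/\ell)$, we have $\theta\le-1/(C\ell)$ on $O$. Then \eqref{eq:area} gives $V\le C\ell$. Thus each ball has measure $O(\ell^4)$.
\end{proof}

\begin{construction}[Quadratic fronts]
Fix a symmetric matrix $Q=O(1/R)$, and apply Lemma \ref{lem:fronts} to the functions
\[
 u_a(x)=a\cdot x+\tfrac12Q(x,x),\qquad a\in\R^3 .
\]
For large $R$ this is possible wherever $(x,a+Qx)$ is near the support of a test function. Each $(x,p)$ belongs to exactly one front, namely $a=p-Qx$, and $dx\,dp=dx\,da$. Thus $A$, $V$ and $\theta=\theta_0+\sigma\cdot Q$ are functions of $(x,p)$. We write
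\[
 \av f_{M'}=R^{-3}\iint f\,dy\,da,\qquad \av f_{\hM}=R^{-3}\iint f\,da\,d\widehat v(q).
\]
In these two averages, $x$ is the minimizer of $u_a$ on the shadow and $p=a+Qx$. By Lemma \ref{lem:fronts},
\begin{gather}
 \av{fW'}_{M'}=\av{fAW},\qquad \av f_{\hM}=\av{fVW},\label{eq:transfer}\\
 \av{GW'}_{M'}\le\av{GW}+\av{G\theta}_{\hM}\qquad\text{for }G\ge0.\label{eq:master}
\end{gather}
Lemma \ref{lem:volume} and $\theta=O(1/R)$ give
\begin{equation}\label{eq:crude}
 \av{|G|}_{\hM}=O(\ell),\qquad \av{|G\theta|VW}=O(\beta),\qquad \av{|G|W'}_{M'}=O(1).
\end{equation}
Error terms below may be supported in a slightly larger set than $G$. They are estimated by using a larger test function.
\end{construction}

The frequency shift $\zeta=|p|/|p'|$ of a ray depends only on $(x,\omega)$. Nothing bounds it pointwise, but it is close to one on average.

\begin{lemma}[Almost no redshift]\label{lem:redshift}
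$\av{|G|\,(\zeta-1)^2}=O(\beta^2)$ for every test function $G$.
\end{lemma}

\begin{proof}
Write $W/W'=\kappa\zeta$. Then $\kappa=1+O(\beta)$ depends only on $(x,\omega)$. The map $(x,p)\mapsto(y,p')$ is a symplectic diffeomorphism between the cotangent bundles without their zero sections, since both are cross-sections of the null geodesic flow. Hence $dy\,dp'=dx\,dp$, and by homogeneity
\begin{equation}\label{eq:liouville}
 dy\,d\omega'=\zeta^3\,dx\,d\omega .
\end{equation}
Let $\eta(x)=\eta_*(x/R)$ with $\eta_*\in C_c^\infty(\R^3\setminus\{0\})$ and $\eta_*\ge0$. All integrals below extend over a fixed annulus, on which $\int(1+\zeta^3)\,dx\,d\omega=O(R^3)$ by \eqref{eq:liouville}.

Choose $0\ne\psi\in C_c^\infty((0,\infty))$ with $\psi\ge0$, and $Q=-\Lambda(\beta/R)\,\delta$. If the constant $\Lambda$ is large, then $\theta\le0$ on the relevant rays, and so $A\le1$. Apply \eqref{eq:transfer} to $f=\eta(y)^2\psi(|a+Qy|)/W'$. We have $a+Qy=p+O(\beta^2)$. After integrating out $|p|$ we obtain
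\[
 4\pi\int\eta^2\,dy\le\big(1+O(\beta^2)\big)\int\eta(y)^2\kappa\zeta\,dx\,d\omega .
\]
By \eqref{eq:liouville}, the left-hand side equals $\int\eta(y)^2\zeta^3\,dx\,d\omega$. Time reversal replaces $\kappa\zeta$ by its reciprocal and $dx\,d\omega$ by $dy\,d\omega'$. Therefore
\begin{align*}
 \int\eta(y)^2\,(\zeta^3-\kappa\zeta)\,dx\,d\omega&\le C\beta^2R^3,\\
 \int\eta(x)^2\,(1-\zeta^2/\kappa)\,dx\,d\omega&\le C\beta^2R^3 .
\end{align*}
The sum of the two brackets factors:
\[
 \zeta^3-\kappa\zeta+1-\frac{\zeta^2}\kappa=(\zeta^2-\kappa)\Big(\zeta-\frac1\kappa\Big)\ge\frac12(1+\zeta)(\zeta-1)^2-C\beta^2(1+\zeta).
\]
Moreover $|\eta(x)-\eta(y)|\le C\beta$, and Young's inequality gives
\[
 \big|\eta(x)^2-\eta(y)^2\big|\,|\zeta^3-\kappa\zeta|\le\tfrac14\eta(x)^2(1+\zeta)(\zeta-1)^2+C\beta^2(1+\zeta^3).
\]
Adding the two integral inequalities yields $\int\eta(x)^2(\zeta-1)^2\,dx\,d\omega\le C\beta^2R^3$.
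\end{proof}

We now compare the fronts with those of Minkowski space. Let $U(y,a)$ be the minimum of $u_a$ on $S(y)$, and let $U^0(y,a)$ be its minimum on the closed ball $\overline B_T(y)$. The latter is attained at the point $x^0$ determined by
\[
 y=x^0+T\,\frac{p^0}{|p^0|},\qquad p^0=a+Qx^0 .
\]
In Case I this means $x^0=y$. We have $\partial_yU^0=p^0$ and $\partial_aU^0=x^0$, and the map $(x^0,p^0)\mapsto(y,a)$ has the Jacobian
\begin{equation}\label{eq:A0}
 A^0=\det\big(\delta+T|p|^{-1}\sigma_0Q\big)=1+T|p|^{-1}\tr^\perp Q+O(T^2|Q|^2).
\end{equation}

Put $w=U-U^0$. Since $U$ is a minimum of functions that are affine in $a$, we have $\partial_aU=x$ almost everywhere. We claim that
\begin{equation}\label{eq:w}
 \partial_aw=x-x^0=O(\ve),\qquad w=b(y,p^0)+O(\ve^2/R)=O(\ve).
\end{equation}
Indeed,
\[
 u_a(x)=U^0+p^0\cdot(x-x^0)+\tfrac12Q(x-x^0,x-x^0),
\]
and the minimum of $p^0\cdot(x-x^0)$ on $S(y)$ is $b(y,p^0)$. So it suffices to know that the minimizers of $u_a$ and of $p^0\cdot x$ on $S(y)$ lie within $O(\ve)$ of $x^0$. In Case I this is true of the whole shadow. In Case II it follows from Definition \ref{def:duration} and the strict convexity of the ball.

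Let $G^0=G(x^0,p^0)$, $W^0=W'(y,p^0)$, and $N=\partial_pW'(y,p^0)$. The function $W'(y,\cdot)$ is convex and homogeneous of degree one, and $p'=p^0+\partial_yw$. Hence
\begin{equation}\label{eq:split}
 W'(y,p')=W^0+N\cdot\partial_yw+D\qquad\text{with}\quad D\ge0 .
\end{equation}
A change of variables gives
\begin{equation}\label{eq:flat}
 \av{G^0W^0}_{M'}=\av{G\,A^0\,W'(x+T\omega,p)} .
\end{equation}

\begin{lemma}[First order estimates]\label{lem:first}
For every test function $G\ge0$,
\[
 \av{G\,|A-1|}+\av{G^0D}_{M'}+\av{G^0\,|N\cdot\partial_yw|}_{M'}=O(\beta).
\]
In Case II we have $|k|+r|\partial k|=o(1/r)$, and the rescaled measures $R^{-3}\,\mathsf m(R\,\cdot)$ converge weakly to $T\,dx$ on $\R^3\setminus\{0\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:w}, $G(x,p)=G^0+O(\ve/R)$ and
\begin{equation}\label{eq:signed}
 \av{G^0N\cdot\partial_yw}_{M'}=-\av{w\,\dv_y(G^0N)}_{M'}=O(\ve/R).
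\end{equation}
Together with \eqref{eq:transfer}, \eqref{eq:crude}, \eqref{eq:split} and \eqref{eq:flat}, this gives
\begin{equation}\label{eq:first}
 \av{GAW}=\av{G\,A^0\,W'(x+T\omega,p)}+\av{G^0D}_{M'}+O(\ve/R).
\end{equation}
The first term on the right is $\av{GW}+O(\beta)$, and so is $\av{G(1+\theta V)W}$. Hence
\[
 \av{G\,(1+\theta V-A)\,W}+\av{G^0D}_{M'}=O(\beta).
\]
Both terms are nonnegative. In view of \eqref{eq:crude}, this proves the bounds for $A-1$ and for $D$.

By \eqref{eq:split}, $N\cdot\partial_yw\le W'-W^0=W'-W+O(\beta)$. Choose a test function $\widetilde G$ with $\widetilde G(x,p)\ge G^0$ at all minimizers. By \eqref{eq:transfer} and Lemma \ref{lem:redshift},
\[
 \av{\widetilde G\,(W'-W)_+}_{M'}=\av{\widetilde G\,AW\,(1-\kappa\zeta)_+}
 \le C\av{\widetilde G\,\big(|A-1|+|\zeta-1|+\beta\big)}=O(\beta).
\]
This bounds the positive part of $N\cdot\partial_yw$, and \eqref{eq:signed} then bounds the negative part.

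Now consider Case II. We insert \eqref{eq:first} and \eqref{eq:A0} into \eqref{eq:master} and drop $D$. On the right-hand side we replace the minimizer by $X(q)$, which is at a bounded distance from it. The result is
\[
 \tfrac12\av{|p|\,G\tr^\perp k}+T\av{G\tr^\perp Q}\le R^{-3}\iint G\tr^\perp Q\;dp\,d\mathsf m(x)+o(1/R).
\]
The first term is $O(1/R)$ and does not depend on $Q$. Taking $Q=\pm(\Lambda/R)\,\delta$, and letting first $R$ and then $\Lambda$ tend to infinity, proves the convergence of $\mathsf m$.

Taking $Q=0$ gives $\av{|p|\,G\tr^\perp k}\le o(1/R)$, and time reversal gives the opposite inequality. The fields $R\,k(R\,\cdot)$ are bounded in $C^2_{\rm loc}$. Each of their $C^1_{\rm loc}$-limits thus has vanishing trace on every plane, and is zero.
\end{proof}

\begin{lemma}[Second order estimate]\label{lem:second}
Let $G\ge0$ be a test function, let $Q_*$ be a fixed symmetric matrix, and let $Q=\lambda Q_*/R$ with $0\le\lambda\le1$. Then
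\begin{multline*}
 \I(G)-\av{|p|\,G\;Q\cdot\partial_p^2b}+T\av{|p|^{-1}G\,\tr^\perp Q\;W'(x+T\omega,p)}\\
 \le\av{G\,\sigma\cdot Q}_{\hM}+C\lambda^2\beta^2+o(\varpi),
\end{multline*}
where $C$ does not depend on $\lambda$.
\end{lemma}

\begin{proof}
We expand both sides of \eqref{eq:master}. On the right-hand side we have
\[
 \av{G\theta_0}_{\hM}=T\av{G\theta_0}+o(\varpi).
\]
In Case I both averages are $O(\beta^2)=o(\varpi)$. In Case II the rescaled functions $R^2\,G\theta_0$ are uniformly Lipschitz, so the claim follows from the convergence of $\mathsf m$.

On the left-hand side we drop $D$ in \eqref{eq:split} and get
\[
 \av{GW'}_{M'}\ge\av{G^0W^0+G^0N\cdot\partial_yw+(G-G^0)W^0+(G-G^0)\,N\cdot\partial_yw}_{M'} .
\]
The last term is $O(\ve\beta/R)=o(\varpi)$ by Lemma \ref{lem:first}. The first one is computed by \eqref{eq:flat} and \eqref{eq:A0}.

Put $\mathsf DG=\partial_xG+Q\,\partial_pG=O(1/R)$. By \eqref{eq:w} and Taylor's formula,
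\[
 (G-G^0)\,W^0=|p^0|\,\mathsf DG(x^0,p^0)\cdot\partial_aw+O(\ve\beta/R).
\]
We integrate by parts in $y$ and in $a$. Up to $o(\varpi)$, the two middle terms become
\[
 -\av{w\,\big[\dv_y(G^0N)+\dv_a\big(|p^0|\,\mathsf DG(x^0,p^0)\big)\big]}_{M'} .
\]
The square bracket equals $\mathcal B(y,p^0)+O(\beta/R)$, where
\[
 \mathcal B=\omega\cdot\mathsf DG+|p|^{-1}G\tr^\perp Q+\dv_p\big(|p|\,\mathsf DG\big)=O(1/R).
\]
We replace $w$ by $b(y,p^0)$, using \eqref{eq:w}. Then we change variables from $(y,a)$ to $(y,p^0)$, which has the Jacobian $1+O(\beta)$. By \eqref{eq:orders}, the two middle terms equal $-\av{b\,\mathcal B}+o(\varpi)$.

It remains to compute
\[
 -\av{b\,\mathcal B}=\av{\mathsf DG\cdot\big(|p|\,\partial_pb-b\,\omega\big)}-\av{|p|^{-1}G\,b\tr^\perp Q}.
\]
By homogeneity, $|p|\,\partial_pb-b\,\omega=|p|\,\sigma_0\,\partial_pb$. By the symmetry of $Q$,
\[
 Q_{ij}\,\partial_{p_i}\big(|p|\,\partial_{p_j}b-b\,\omega_j\big)=|p|\,Q\cdot\partial_p^2b-|p|^{-1}b\tr^\perp Q .
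\]
Hence
\[
 -\av{b\,\mathcal B}=-\av{|p|\,G\,\big(\sigma_0^{ij}\partial_{x^i}\partial_{p_j}b+Q\cdot\partial_p^2b\big)} .
\]
Collecting the terms proves the lemma.
\end{proof}

\begin{proof}[Proof (of Proposition \ref{prop:main})]
The statement on $k$ is part of Lemma \ref{lem:first}, and (i) is Lemma \ref{lem:second} with $Q=0$.

For (ii) take $Q=0$ and $G\ge0$. If $x$ minimizes $p\cdot x$ on $S(y)$, then $y\in S'(x)$, and so
\[
 b'(x,-p)\le p\cdot(x-y)+T|p|=b(y,p).
\]
Multiply by $G(x,p)\,W'$ and take $\av{\,\cdot\,}_{M'}$. Both $b$ and $b'$ are $O(\ve)$. By \eqref{eq:transfer} and Lemma \ref{lem:first}, the left-hand side becomes $\av{|p|\,G\,b'(x,-p)}+O(\ve\beta)$. By \eqref{eq:split} and the same lemma, the right-hand side becomes $\av{|p|\,G\,b}+O(\ve\beta)$. Time reversal gives the opposite inequality. Since $O(\ve\beta)=o(R\varpi)$, this proves (ii).

For (iii) choose $0\ne\psi\in C_c^\infty((0,\infty))$ with $\psi\ge0$, and put
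\[
 Z(x,p)=\phi(x/R)\,\psi(|p|)\,\mathring\nabla^2\mathcal Y(\omega),
\]
where $\mathring\nabla^2$ is the trace-free Hessian on $\mathbb S^2$. As a matrix-valued function, $Z$ is odd in $p$ and satisfies $\tr^\perp Z=0$. Expanding $Z$ in a basis of symmetric matrices and their negatives, we can write $Z=\sum_jG_jQ_{*j}$ with finitely many test functions $G_j\ge0$.

We add the inequalities of Lemma \ref{lem:second} for $G_j$ and $Q_j=\lambda Q_{*j}/R$. The terms $\I(G_j)$ are $o(\varpi)$ by assumption, and the terms containing $\tr^\perp Q_j$ cancel. With $F_j=G_j\,\sigma\cdot Q_j$ we get
\begin{equation}\label{eq:saddle}
 -\frac\lambda R\av{|p|\,Z\cdot\partial_p^2b}\le\sum_j\av{F_j}_{\hM}+C\lambda^2\beta^2+o(\varpi).
\end{equation}
Here the $j$-th average refers to the fronts with $Q=Q_j$.

To estimate the sum, fix $q$, write $X=X(q)$, and substitute $\tilde p=a+Q_jX$. The minimizer $x$ then satisfies $x-X=\partial_{\tilde p}v_j$, where
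\[
 v_j(\tilde p)=\min_{x\in S(q)}\Big[\tilde p\cdot(x-X)+\tfrac12Q_j(x-X,x-X)\Big].
\]
Moreover $v_j=v+O(\ell^2/R)$, where $v=O(\ell)$ is the same minimum without the quadratic term. Since $p=\tilde p+Q_j(x-X)$ and $F_j=O(\lambda/R)$, Taylor's formula at $(X,\tilde p)$ and an integration by parts give
\[
 \int F_j(x,p)\,da=\int F_j(X,\tilde p)\,d\tilde p-\int v\,\dv_p\partial_xF_j(X,\tilde p)\,d\tilde p+O\Big(\frac{\lambda^2\ell}{R^2}+\frac{\ell^2}{R^3}\Big).
\]
Now $\sum_jF_j=(\lambda/R)\,(\sigma-\sigma_0)\cdot Z$. This function is odd in $p$, so the first integrals add up to zero. Its mixed derivatives are $O(\beta/R^2)$, so the second integrals add up to $O(\ell^2/R^3)$. By Lemma \ref{lem:volume},
\[
 \sum_j\av{F_j}_{\hM}=O(\lambda^2\beta^2+\beta^3).
\]

Divide \eqref{eq:saddle} by $\lambda\varpi$, and let first $R\to\infty$ and then $\lambda\to0$. The same argument applies to $-Z$. By \eqref{eq:orders} we obtain
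\[
 \av{|p|\,Z\cdot\partial_p^2b}=o(R\varpi).
\]
Finally, $|p|\,\partial_p^2b=\nabla^2b+b\,\sigma_0$ in terms of the restriction of $b$ to $\mathbb S^2$. Also $\dv\dv\mathring\nabla^2\mathcal Y=\frac12\Delta(\Delta+2)\mathcal Y=60\,\mathcal Y$. This proves (iii).
\end{proof}

\section{The evolution of energy, momentum and center of mass}\label{sec:evolution}

\begin{theorem}[Conservation of energy]\label{thm:energy}
Consider a slab of order $\tau>\frac12$ that satisfies the NEC near infinity. If its crossing radius satisfies $\varrho(r)=o(\sqrt r)$, then $E'=E$.
\end{theorem}

\begin{theorem}[Evolution of the center of mass]\label{thm:center}
Consider an unforced slab of order $1$ and duration $T$ that satisfies the NEC near infinity. Then
\[
 E'=E,\qquad P'=P,\qquad \lim_{R\to\infty}\big(\overline C{}'(R)-\overline C(R)\big)=TP .
\]
In particular, if $E\ne0$ and both ADM centers of mass exist, then
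\[
 z'_{\rm ADM}=z_{\rm ADM}+T\,\frac PE .
\]
If $\mu$ and $\mu'$ are $O(r^{-4})$, then $C'(R)-C(R)\to TP$ without averaging, so that one of the two centers exists if and only if the other one does.
\end{theorem}

The coordinate CMC center $z_{\rm CMC}$ is the limit of the Euclidean barycenters of the leaves of the CMC foliation. For $E>0$ it exists and equals $z_{\rm ADM}$ on $C^3$-asymptotically flat ends that satisfy the Regge-Teitelboim conditions \cite[Theorem 10]{EK}, see also \cite{Hua}. The same is true on $C^2$-asymptotically Schwarzschildean ends on which $z_{\rm ADM}$ exists \cite[Section 5]{Ner}. This gives the following consequence.

\begin{corollary}[Evolution of the CMC center of mass]
In the setting of Theorem \ref{thm:center}, let $E>0$ and let each of the two ends be of one of these types. Then $z'_{\rm CMC}=z_{\rm CMC}+TP/E$.
\end{corollary}

Both theorems follow from the next one. It says that the evolution equation $\partial_tg=2K$ holds across the slab, in an averaged sense and up to a change of coordinates. Let
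\[
 \xi(x)=\frac3{4\pi}\int_{\mathbb S^2}b(x,\omega)\,\omega\,d\omega ,
\]
so that $\xi(x)\cdot\omega$ is the component of degree one of $b(x,\omega)$.

\begin{theorem}[Weak evolution equation]\label{thm:weak}
Assume Case I, or assume Case II and that the slab is unforced. Then, for every smooth symmetric tensor field $Z$ with compact support in $\R^3\setminus\{0\}$,
\begin{equation}\label{eq:weak}
 R^{-3}\int Z(x/R)\cdot\big(g'-g-2TK-\mathfrak L_\xi\delta\big)\,dx=o(\varpi),
\end{equation}
where $(\mathfrak L_\xi\delta)_{ij}=\partial_i\xi_j+\partial_j\xi_i$ is taken in the sense of distributions. In Case II we also have $K'-K=o(r^{-2})$.
\end{theorem}

\begin{proof}
Let $\vartheta=\omega\cdot\partial_xW+\sigma_0^{ij}\Gamma^k_{ij}p_k$. This function is odd in $p$. Expanding \eqref{eq:I} gives
\begin{equation}\label{eq:Iexp}
 \I(G)=\av{G\,\Big(\tfrac12|p|\tr^\perp(k-2TK)+T\vartheta-|p|\,\sigma_0^{ij}\partial_{x^i}\partial_{p_j}b\Big)}+o(\varpi).
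\end{equation}
In Case I the error is $O(\beta^2)$. In Case II we have used $|k|+r|\partial k|=o(1/r)$, which also shows that $\vartheta'=\vartheta+o(R^{-2})$.

The expansion of $\I'$ is obtained by replacing $(k,K,b)$ with $(-k,-K',b')$. Put $\check G(x,p)=G(x,-p)$. In the sum $\I(G)+\I'(\check G)$, the terms containing $k$ cancel, and so do those containing $\vartheta$. The terms containing $b$ and $b'$ cancel up to $o(\varpi)$, by Proposition \ref{prop:main}(ii). Thus
\begin{equation}\label{eq:sum}
 \I(G)+\I'(\check G)=T\av{|p|\,G\tr^\perp(K'-K)}+o(\varpi).
\end{equation}

Consider test functions of the form $G_0=\phi(|x|/R)\,\psi(|p|)$. Here $\psi\ge0$, and $\phi$ is a superposition of the indicator functions of the intervals $[\rho,2\rho]$ with a smooth nonnegative weight of compact support in $(0,\infty)$. For such $G_0$, the right-hand side of \eqref{eq:sum} is at least $-o(\varpi)$. In Case I this holds because $T=0$, and in Case II because the slab is unforced. By Proposition \ref{prop:main}(i), each term on the left is at most $o(\varpi)$. Hence $\I(G_0)$ and $\I'(G_0)$ are both $o(\varpi)$.

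Any test function $G$ satisfies $|G|\le G_0$ for some such $G_0$. Applying Proposition \ref{prop:main}(i) to $G_0\pm G$ gives
\[
 \I(G)=o(\varpi)\quad\text{and}\quad\I'(G)=o(\varpi)\qquad\text{for every test function }G .
\]
In Case II, \eqref{eq:sum} now shows that $R^2(K'-K)(R\,\cdot)$ tends weakly to zero. It is bounded in $C^1_{\rm loc}$, and therefore $K'-K=o(r^{-2})$.

Now take $G=\psi(|p|)\,Z(x/R)(\omega,\omega)$ in \eqref{eq:Iexp}. This function is even in $p$, so $\vartheta$ does not contribute. After integration by parts in $x$ and on $\mathbb S^2$, the function $b(x,\omega)$ is paired with $R^{-1}$ times an odd polynomial in $\omega$ of degree at most three. Only its components of degrees one and three matter. The latter contributes $o(\varpi)$ by Proposition \ref{prop:main}(iii). So we may replace $b$ by $\xi\cdot p$. With $H=k-2TK-\mathfrak L_\xi\delta$ we obtain
\[
 R^{-3}\iint Z(x/R)(\omega,\omega)\,\tr^\perp H\;d\omega\,dx=o(\varpi).
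\]
The integral over $\mathbb S^2$ equals $\frac{8\pi}{15}\big(2\,(\tr_\delta Z)\,\delta-Z\big)\cdot H$. The map $Z\mapsto2\,(\tr_\delta Z)\,\delta-Z$ is invertible, which proves \eqref{eq:weak}.
\end{proof}

\begin{proof}[Proof (of Theorems \ref{thm:energy} and \ref{thm:center})]
Let $\Phi(x)=\int_{|x|/R}^\infty\varphi$. For $f=1$ or $f=x^l$ put
\[
 \Xi_f=\partial^2(f\Phi)-\Delta(f\Phi)\,\delta .
\]
This tensor field is divergence-free, so $\int\Xi_f\cdot\mathfrak L_\xi\delta=0$. It is supported in a fixed annulus. It has the form $R^{-2}Z(x/R)$ for $f=1$, and $R^{-1}Z(x/R)$ for $f=x^l$.

Extend $h$ smoothly to $\R^3$. Then $\int\Xi_f\cdot h=\int f\Phi\,(\partial_i\partial_jh_{ij}-\Delta h_{jj})$, and the divergence theorem gives
\[
 \int\Xi_1\cdot h\,dx=16\pi\,\overline E(R),\qquad \int\Xi_{x^l}\cdot h\,dx=16\pi\,\overline C_l(R).
\]
In Case I, \eqref{eq:weak} with $f=1$ therefore says that $\overline E{}'(R)-\overline E(R)\to0$. This proves Theorem \ref{thm:energy}.

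In Case II, the estimates $|k|+r|\partial k|=o(1/r)$ and $K'-K=o(r^{-2})$ give $E'=E$ and $P'=P$. Equation \eqref{eq:weak} with $f=x^l$ reads
\[
 16\pi\big(\overline C{}'_l(R)-\overline C_l(R)\big)=2T\int\Xi_{x^l}\cdot K\,dx+o(1).
\]
Let $\Pi^0=(\tr_\delta K)\,\delta-K=\Pi+O(r^{-3})$. We have
\[
 \Xi_{x^l}\cdot K=-\partial^2(x^l\Phi)\cdot\Pi^0=-\partial_i\Phi\;\Pi^0_{il}-\partial_i\big(x^l\partial_j\Phi\big)\,\Pi^0_{ij}.
\]
The first term integrates to $8\pi\overline P_l(R)+o(1)$. The second one integrates to $\int x^l\,\partial_j\Phi\;\partial_i\Pi^0_{ij}$. This tends to zero, because $x^l\partial_j\Phi$ is bounded and supported in the annulus, while $\partial_i\Pi^0_{ij}=J_j+O(r^{-4})$ is integrable. Hence $\overline C{}'(R)-\overline C(R)\to TP$.

Finally, $\partial_i\partial_jh_{ij}-\Delta h_{jj}=2\mu+O(r^{-4})$. If $\mu=O(r^{-4})$, then $|C(\rho R)-C(R)|\le C|\log\rho|$ by the divergence theorem, and the same holds on $M'$. Choosing $\varphi$ with support close to $1$ removes the averaging.
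\end{proof}

\section{Examples showing that the hypotheses are sharp}\label{sec:examples}

All examples have the form $\hg=-\mathsf N^2dt^2+g_t$ on $(-1,2)\times\R^3$, with $M=\{t=0\}$ and $M'=\{t=1\}$. We specify them for large $r$ and extend them smoothly to the interior. In each of them the metrics $\mathsf N^{-2}g_t$ are bounded below by one complete metric, so the slices are Cauchy hypersurfaces. We write $g_m=(1+\frac m{2r})^4\delta$ and $\hat x=x/r$. For a unit vector $\nu$ tangent to a slice, the Gauss, Codazzi and evolution equations give
\begin{equation}\label{eq:ric}
 \widehat{\operatorname{Ric}}(n+\nu,n+\nu)=\frac1{\mathsf N}\tr_{\nu^\perp}\big(\nabla^2\mathsf N-\partial_tK\big)+O\big(|\operatorname{Ric}_{g_t}|+|\nabla K|+|K|^2\big).
\end{equation}

\begin{example}[The threshold $\sqrt r$]
Let $\mathsf N=\Lambda\sqrt r$ and $g_t=g_{m(t)}$, where $m$ is a smooth bounded positive function that is constant near $t=0$ and near $t=1$, with $m(0)\ne m(1)$. The trace of $\nabla^2\mathsf N/\mathsf N$ on any plane is at least $\frac14r^{-2}+O(r^{-3})$. The term $\partial_tK/\mathsf N$ is bounded by $C\Lambda^{-2}r^{-2}$, with $C$ independent of $\Lambda$, and the error in \eqref{eq:ric} is $O(r^{-5/2})$. For large $\Lambda$ the NEC therefore holds near infinity. Both ends are exactly Schwarzschildean, $\varrho(r)=O(\sqrt r)$, and $E'\ne E$. Thus $o(\sqrt r)$ cannot be replaced by $O(\sqrt r)$ in Theorem \ref{thm:energy}.
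\end{example}

\begin{example}[The energy condition]
Let $\mathsf N=1$ and $g_t(x)=g_m(x-v(t))$ with $m>0$, where the bounded function $v$ is constant near $t=0$ and near $t=1$. The slab has duration $1$. We have $K=K'=0$, so it is unforced and $P=P'=0$. But the center of mass moves by $v(1)-v(0)$. Thus the NEC cannot be omitted in Theorem \ref{thm:center}.
\end{example}

In the last two examples, $\mathsf N=1$ and
\[
 g_t=g_m+t^2\big(\mathsf S-\tfrac12(\tr_\delta\mathsf S)\,\delta\big)
\]
for a symmetric tensor field $\mathsf S$. These slabs have duration $1$. To leading order $\Pi=-t\,\mathsf S$, and the main term of \eqref{eq:ric} is $\mathsf S(\nu,\nu)$. So $\mathsf S$ plays the role of a stress tensor.

\begin{example}[A force from infinity]\label{ex:force}
Let
\[
 \mathsf S=r^{-2}(1+\hat x^1)\,\hat x\otimes\hat x+r^{-5/2}\,\delta .
\]
The first summand is divergence-free, so $J'=O(r^{-7/2})$ is integrable, as is $\mu'=O(r^{-4})$. We have $\mathsf S(\nu,\nu)\ge\frac12r^{-5/2}$, while the errors in \eqref{eq:ric} are $O(r^{-3})$. Hence the NEC holds near infinity. Nevertheless $P=0$ and $P'=-\frac16e_1$. The system is pushed by radial stresses that reach to infinity. This slab satisfies all hypotheses of Theorem \ref{thm:center} except that it is not unforced.
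\end{example}

\begin{example}[Angular momentum]
Let $v=e_3\times\hat x$ and
\[
 \mathsf S=r^{-3}\big(\Lambda\,\delta+\hat x\otimes v+v\otimes\hat x\big).
\]
The errors in \eqref{eq:ric} are at most $Cr^{-3}+o(r^{-3})$, with $C$ independent of $\Lambda$. For large $\Lambda$ the NEC holds near infinity. The slab is unforced, so all hypotheses of Theorem \ref{thm:center} are satisfied. Yet the angular momentum
\[
 \lim_{R\to\infty}\frac1{8\pi}\int_{|x|=R}\Pi(e_3\times x,\nu)
\]
equals $0$ on $M$ and $-\frac13$ on $M'$. Of the ten Poincar\'e charges, these hypotheses therefore govern exactly the seven in Theorem \ref{thm:center}.
\end{example}

\end{document}
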